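\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vrb}{\overline{\varrho}}
\newcommand{\vtb}{\overline{\vartheta}}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\cp}{\overline{c_p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vN}{\mathbf{N}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vph}{\boldsymbol{\varphi}}
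\newcommand{\vps}{\boldsymbol{\psi}}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vte}{\vt_\ep}
\newcommand{\vue}{\vu_\ep}
\newcommand{\rone}{\vr^{(1)}}
\newcommand{\tone}{\vt^{(1)}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\de}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\weak}{\rightharpoonup}

\title{A local proof of the low stratification limit\\
for a heat-conducting fluid in a moving domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kreml, M\'acha, Ne\v{c}asov\'a and Wr\'oblewska-Kami\'nska proved that variational
solutions of the Navier--Stokes--Fourier system in a moving domain, with ill-prepared
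data, converge in the regime of low Mach number and low stratification to a solution of an
Oberbeck--Boussinesq system with an extra heat source. We give a simpler, self-contained
proof of their theorem. Away from the boundary, the convective term is identified by one
pointwise identity, following the local method of Lions and Masmoudi. One integration by
parts and a density argument then carry the result up to the moving boundary. The proof
uses no time-dependent Helmholtz decomposition, no spectral theory and no time lifting.
\end{abstract}

\section{Introduction}\label{s:intro}

The incompressible limit was first justified for smooth flows, by Ebin \cite{Eb} and by
Klainerman and Majda \cite{KM}. Weak solutions of the barotropic Navier--Stokes system were
treated by Lions and Masmoudi \cite{LM98,LM99} and by Desjardins, Grenier, Lions and Masmoudi
\cite{DGLM}. For a heat-conducting, weakly stratified fluid in a fixed container, Feireisl
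and Novotn\'y \cite[Chapter 5]{FN} obtained the Oberbeck--Boussinesq system in the limit.

For a barotropic fluid with a boundary in prescribed motion, the limit was carried out in
\cite{FKNNS} for bounded domains and in \cite{FKMN} for exterior ones, in both cases by
spectral analysis of the acoustic operator. Flow around a rotating body was recently studied
by the relative energy method in \cite{ENO}. The result for the full Navier--Stokes--Fourier
system in a bounded moving domain is due to Kreml, M\'acha, Ne\v{c}asov\'a and
Wr\'oblewska-Kami\'nska \cite{KMNW}, and theirs is the only proof of it that we know.

Our aim is to prove the theorem of \cite{KMNW} by simpler means. The difficulty lies in the
convective term, since ill-prepared data generate fast acoustic waves which need not decay.
In \cite{KMNW} these waves are analysed in the whole domain $\Omega_t$. This requires
differentiating the Helmholtz projection of $\Omega_t$ in time, lifting the entropy
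production measure along the flow, and expanding in Neumann eigenfunctions. One then needs
Lipschitz dependence of the spectral projections on $t$, and a covering of the time interval
that avoids crossings of eigenvalues. We replace all of this by two steps.
\begin{enumerate}
\item In a cylinder $I\times K$ away from the boundary, the motion of the domain plays no
role. After mollification in $x$, the vorticity and the entropy converge strongly. Identity
\eqref{identity} then gives the limit of the convective term against solenoidal fields
supported in $K$.
\item Because $(\vue-\vV)\cdot\vn=0$, where $\vV$ is the velocity of the boundary, the
derivative can be moved off the test field $\vph$ without a boundary term. Hence the defect
in the convective term is at most $c\sup_t\|\vph(t)\|_{L^3}$. In this norm, tangential
solenoidal fields can be approximated by fields covered by the first step.
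\end{enumerate}

The first step is not a new idea. It is the local method of Lions and Masmoudi \cite{LM99},
in the vorticity form used for rotating fluids in \cite{GSR,FGGN} and, for the
Navier--Stokes--Fourier system, in \cite{DFSW}. The uniform estimates and the derivation of
the temperature equation follow \cite{FN,KMNW}. The entropy flux is handled by the argument
behind a lemma of Lions \cite[Lemma 5.1]{Li}. What we add is the second step, which makes
the local method sufficient for a moving slip boundary. We also arrange the first step so
that the entropy production does not enter the acoustic equations, and so that $C^1$
constitutive functions suffice.

No statement of \cite{KMNW} is used. Apart from textbook facts, we quote only results of
linear theory, each stated where it is needed: Korn's inequality, the density of compactly
supported solenoidal fields and, for the regularity of the limit temperature only,
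solvability of the parabolic Neumann problem.

The rest of this section describes the primitive system, and Section \ref{s:target} states
the theorem. Section \ref{s:lowmach} proves the uniform estimates and reduces the theorem to
the convergence of two products. Section \ref{s:convec} identifies their limits.

\subsection{Primitive system}

Let $\Omega_0\subset\R^3$ be a bounded domain of class $C^{2+\nu}$, $\nu>0$, let
$0<T<\infty$, and let
\begin{equation}\label{VF}
\vV\in C^1([0,T];C^3_c(\R^3;\R^3)),\qquad \Div\vV=0,\qquad F\in W^{1,\infty}(\R^3).
\end{equation}
The flow $\vX$, given by $\de_t\vX=\vV(t,\vX)$ and $\vX(0,y)=y$, preserves volume. We put
$\Omega_t=\vX(t,\Omega_0)$, $\Gamma_t=\de\Omega_t$ and
$Q_T=\{(t,x):0<t<T,\ x\in\Omega_t\}$, and write $\vn$ for the outer normal to $\Gamma_t$.
The operators $\nabla$, $\Div$, $\Curl$ act on the space variable, and
$(\mathbf a\otimes\mathbf b):\nabla\vph=\sum_{i,j}a_ib_j\de_j\varphi_i$. We abbreviate
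$L^p(0,T;L^q(\Omega_t))$ to $L^pL^q$ and $L^2(0,T;W^{1,2}(\Omega_t))$ to $L^2H^1$. The
letter $c$ denotes positive constants independent of $\ep$ and $t$.

For Mach number $\ep$ and Froude number $\sqrt\ep$, the density $\vr$, velocity $\vu$ and
temperature $\vt$ satisfy in $Q_T$
\begin{align*}
\de_t\vr+\Div(\vr\vu)&=0,\\
\de_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\ep^{-2}\nabla p&=\Div\tS+\ep^{-1}\vr\nabla F,\\
\de_t(\vr s)+\Div(\vr s\vu)+\Div(\vq/\vt)&=\sigma_\ep,
\end{align*}
together with a total energy balance. The entropy production obeys
\begin{equation}\label{sigma}
\sigma_\ep\ge\frac1\vt\Big(\ep^2\,\tS:\nabla\vu-\frac{\vq}{\vt}\cdot\nabla\vt\Big).
\end{equation}
On $\Gamma_t$ the conditions are $(\vu-\vV)\cdot\vn=0$, $(\tS\vn)\times\vn=0$ and
$\vq\cdot\vn=0$. The initial data are $\vu_{0,\ep}$ and
\begin{equation}\label{data1}
\vr_{0,\ep}=\vrb+\ep\rone_{0,\ep},\qquad \vt_{0,\ep}=\vtb+\ep\tone_{0,\ep},\qquad
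\int_{\Omega_0}\rone_{0,\ep}=\int_{\Omega_0}\tone_{0,\ep}=0,
\end{equation}
with constants $\vrb,\vtb>0$. Along a sequence $\ep\to0$ we assume that
\begin{equation}\label{data2}
(\rone_{0,\ep},\vu_{0,\ep},\tone_{0,\ep})\weak(\rone_0,\vu_0,\tone_0)
\quad\text{weakly$^*$ in }L^\infty(\Omega_0).
\end{equation}
In particular these functions are uniformly bounded. The potential matters only up to a
constant, and as in \cite{KMNW} we normalize it by $\int_{\Omega_0}F=0$.

\subsection{Hypotheses}\label{s:hyp}

All the following assumptions are contained in those of \cite{KMNW}. We omit the ones that
our proof does not need. With
$\tD\vu=\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I$, the stress and the heat flux are
\[
\tS=\mu(\vt)\tD\vu+\eta(\vt)\Div\vu\,\mathbb I,\qquad \vq=-\kappa(\vt)\nabla\vt,
\]
where $\mu,\eta,\kappa$ are continuous and
\begin{equation}\label{H1}
c^{-1}\le\frac{\mu(\vt)}{1+\vt}\le c,\qquad 0\le\frac{\eta(\vt)}{1+\vt}\le c,\qquad
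c^{-1}\le\frac{\kappa(\vt)}{1+\vt^3}\le c.
\end{equation}
The functions $p,e,s\in C^1((0,\infty)^2)$ satisfy Gibbs' relation
$\vt Ds=De+pD(1/\vr)$ and split as
\begin{equation}\label{H2}
p=p_M+\frac a3\vt^4,\qquad e=e_M+\frac{a\vt^4}{\vr},\qquad
s=s_M+\frac{4a\vt^3}{3\vr},\qquad a>0,
\end{equation}
where
\begin{equation}\label{H3}
\de_\vr p_M>0,\qquad 0<\de_\vt e_M\le c,\qquad \lim_{\vt\to0+}e_M(\vr,\vt)>0.
\end{equation}
Finally, there are $P\in C^1[0,\infty)$ with $P(0)=0$ and constants
$0<\underline Z<\overline Z$ such that, with $Z=\vr\vt^{-3/2}$,
\begin{equation}\label{H4}
p_M=\vt^{5/2}P(Z)\ \text{ if $Z\le\underline Z$ or $Z>\overline Z$},\qquad
p_M=\tfrac23\vr e_M\ \text{ if $Z>\overline Z$}.
\end{equation}
At $\vr=0$ the functions $p$, $\vr e$ and $\vr s$ are defined by continuity.

By Gibbs' relation, $e-\vt s$ has the partial derivatives $p/\vr^2$ and $-s$, so it is of
class $C^2$. Therefore
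\begin{equation}\label{maxwell}
\de_\vt s=\de_\vt e/\vt,\qquad \de_\vr s=-\de_\vt p/\vr^2,
\end{equation}
and the same identities hold for $p_M,e_M,s_M$.

\subsection{Variational formulation of the primitive system}

A \emph{variational solution} consists of $\vr\ge0$, $\vu$ and $\vt>0$ with
\[
\vr\in L^\infty L^{5/3},\qquad \vt\in L^\infty L^4,\qquad \vu,\ \vt,\ \log\vt\in L^2H^1,
\qquad (\vu-\vV)\cdot\vn|_{\Gamma_t}=0\ \text{ for a.a. }t,
\]
and of a nonnegative measure $\sigma_\ep$ on $\overline{Q_T}$ satisfying \eqref{sigma}, such
that the following relations hold, with all integrands integrable. For every
$\varphi\in C^1(\overline{Q_T})$ with $\varphi(T)=0$,
\begin{gather}
\int_{Q_T}\vr(\de_t\varphi+\vu\cdot\nabla\varphi)=-\int_{\Omega_0}\vr_{0,\ep}\varphi(0),
\label{mass}\\
\int_{Q_T}\Big(\vr s(\de_t\varphi+\vu\cdot\nabla\varphi)+\frac{\vq}{\vt}\cdot\nabla\varphi\Big)
+\langle\sigma_\ep;\varphi\rangle
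=-\int_{\Omega_0}\vr_{0,\ep}s(\vr_{0,\ep},\vt_{0,\ep})\varphi(0).\label{entropy}
\end{gather}
For every $\vph\in C^1(\overline{Q_T};\R^3)$ with $\vph(T)=0$ and
$\vph\cdot\vn|_{\Gamma_t}=0$,
\begin{equation}\label{momentum}
\int_{Q_T}\Big(\vr\vu\cdot\de_t\vph+(\vr\vu\otimes\vu-\tS):\nabla\vph
+\frac{p}{\ep^2}\Div\vph+\frac{\vr}{\ep}\nabla F\cdot\vph\Big)
=-\int_{\Omega_0}\vr_{0,\ep}\vu_{0,\ep}\cdot\vph(0).
\end{equation}
For a.a. $\tau\in(0,T)$, with the value at $t=0$ computed from the initial data,
\begin{multline}\label{energy}
\Big[\int_{\Omega_t}\Big(\frac12\vr|\vu|^2+\frac{\vr e}{\ep^2}-\frac{\vr F}{\ep}
-\vr\vu\cdot\vV\Big)\Big]_{t=0}^{t=\tau}\\
\le\int_0^\tau\!\!\int_{\Omega_t}\Big((\tS-\vr\vu\otimes\vu):\nabla\vV
-\vr\vu\cdot\de_t\vV-\frac{\vr}{\ep}\nabla F\cdot\vV\Big).
\end{multline}
The variational solutions of \cite{KMNW} have all these properties. They also satisfy the
renormalized continuity equation, which we do not use. For their existence, which is not part
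of the theorem below, see \cite{KMNW2,KMNW}.

\section{Target system and main result}\label{s:target}

From now on $p_\vr,p_\vt,s_\vr,s_\vt,e_\vt$ denote partial derivatives \emph{evaluated at}
$(\vrb,\vtb)$. The constants $p_\vr$, $e_\vt$ and $s_\vt$ are positive. Set
\[
\ab=\frac{p_\vt}{\vrb\,p_\vr},\qquad \cp=e_\vt+\ab\,\frac{\vtb}{\vrb}\,p_\vt>0,\qquad
G(t)=\frac1{|\Omega_t|}\int_{\Omega_t}\vV\cdot\nabla F .
\]
The target system is
\begin{gather}
\Div\vU=0,\qquad r+\vrb\,\ab\,\Theta=0,\label{OB1}\\
\vrb\big(\de_t\vU+\Div(\vU\otimes\vU)\big)+\nabla\Pi-\mu(\vtb)\Delta\vU=r\nabla F,\label{OB2}\\
\vrb\,\cp\big(\de_t\Theta+\Div(\Theta\vU)\big)-\kappa(\vtb)\Delta\Theta
=\ab\,\vrb\,\vtb\,(\vU\cdot\nabla F-G)\label{OB3}
\end{gather}
in $Q_T$, with $(\vU-\vV)\cdot\vn=0$, $((\nabla\vU+\nabla^t\vU)\vn)\times\vn=0$ and
$\nabla\Theta\cdot\vn=0$ on $\Gamma_t$.

\begin{Definition}\label{d:OB}
A pair $(\vU,\Theta)$ is a weak solution of this problem with initial data
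$(\vU_0,\Theta_0)$ if:
\begin{itemize}
\item[(i)] $\vU\in L^\infty L^2\cap L^2H^1$, $\Div\vU=0$, and
$(\vU-\vV)\cdot\vn|_{\Gamma_t}=0$ for a.a. $t$;
\item[(ii)] with $r=-\vrb\,\ab\,\Theta$, the identity
\[
\int_{Q_T}\Big(\vrb\,\vU\cdot\de_t\vph+\big(\vrb\,\vU\otimes\vU
-\mu(\vtb)(\nabla\vU+\nabla^t\vU)\big):\nabla\vph+r\nabla F\cdot\vph\Big)
=-\int_{\Omega_0}\vrb\,\vU_0\cdot\vph(0)
\]
holds for all $\vph\in C^1(\overline{Q_T};\R^3)$ with $\vph(T)=0$, $\Div\vph=0$ and
$\vph\cdot\vn|_{\Gamma_t}=0$;
\item[(iii)] equation \eqref{OB3} holds a.e. in $Q_T$, the trace of $\nabla\Theta\cdot\vn$
on $\Gamma_t$ vanishes for a.a. $t$, and $\Theta(0)=\Theta_0$. Moreover, for some $q>1$, the
function $t\mapsto\|\Theta(t)\|_{L^q(\Omega_t)}$ is in
$W^{1,q}_{loc}((0,T])\cap C([0,T])$, and $t\mapsto\|\Theta(t)\|_{W^{2,q}(\Omega_t)}$ is in
$L^q_{loc}((0,T])$.
\end{itemize}
\end{Definition}

This is Definition 2.1 of the arXiv version of \cite{KMNW}. We have restored the factor
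$\vrb$ in front of $\vU_0$, which is missing there but appears in Section 3.4 of that paper.

\begin{Theorem}[{\cite[Theorem 2.1]{KMNW}}]\label{t:main}
Let $\Omega_0\subset\R^3$ be a bounded domain of class $C^{2+\nu}$. Assume \eqref{VF} and
the hypotheses of Section \ref{s:hyp}. Let $(\vre,\vue,\vte)$ be variational solutions whose
data satisfy \eqref{data1} and \eqref{data2}. Then, for small $\ep$,
\[
\|\vre-\vrb\|_{L^\infty L^{5/3}}\le c\,\ep,
\]
and along a subsequence
\[
\vue\weak\vU,\qquad\nabla\vue\weak\nabla\vU,\qquad\frac{\vte-\vtb}{\ep}\weak\Theta
\qquad\text{weakly in }L^2(Q_T).
\]
The pair $(\vU,\Theta)$ is a weak solution in the sense of Definition \ref{d:OB}, with
$q=5/4$ and
\[
\vU_0=\mathbf H_0[\vu_0],\qquad
\Theta_0=\frac{\vtb}{\cp}\big(s_\vr\rone_0+s_\vt\tone_0+\ab F\big).
\]
Here $\mathbf H_0$ is the Helmholtz projection in $L^2(\Omega_0;\R^3)$.
\end{Theorem}

\section{Low Mach number limit}\label{s:lowmach}

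\subsection{Uniform estimates}\label{s:est}

This subsection is the standard energy argument of \cite[Chapters 3 and 5]{FN}. We include
the proofs for completeness. Let $\cO=[\vrb/2,2\vrb]\times[\vtb/2,2\vtb]$ and
\[
H=\vr(e-\vtb s),\qquad
E(\vr,\vt)=H(\vr,\vt)-H(\vrb,\vtb)-(\vr-\vrb)\,\de_\vr H(\vrb,\vtb).
\]

\begin{Lemma}\label{l:thermo}
For all $\vr\ge0$ and $\vt>0$,
\begin{equation}\label{sbound}
\vr|s|\le c\big(1+\vr^{4/3}+\vt^3+\vr|\log(\vt/\vtb)|\big).
\end{equation}
In $\cO$, the function $E$ is bounded above and below by positive multiples of
$|\vr-\vrb|^2+|\vt-\vtb|^2$. Outside $\cO$ we have
$1+\vr^{5/3}+\vt^4+|p|+\vr|s|\le cE$.
\end{Lemma}

\begin{proof}
For $Z>\overline Z$, \eqref{H4} gives $e_M=\frac32\vr^{2/3}Z^{-5/3}P(Z)$. Letting $\vt\to0$
and using \eqref{H3}, we find $c_0>0$ such that
$c_0\vr^{2/3}\le e_M\le c_0\vr^{2/3}+c\vt$ everywhere. The function $p_M$ increases in $\vr$
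from the value $0$. Hence $0\le p_M(\vr,\vt)\le\frac23\vr'e_M(\vr',\vt)$ with
$\vr'=\vr+\overline Z\vt^{3/2}$, and so
\begin{equation}\label{pebound}
|p|+\vr|e|\le c(1+\vr^{5/3}+\vt^4).
\end{equation}
By \eqref{maxwell}, we have $|\de_\vt s_M|\le c/\vt$ everywhere and $|\de_\vr s_M|\le c/\vr$
on the curve $Z=\underline Z/2$. Integrating first along this curve and then in $\vt$ gives
$|s_M|\le c(1+|\log\vr|+|\log\vt|)$, which implies \eqref{sbound}.

Gibbs' relation yields
\[
E(\vr,\vt)=E(\vr,\vtb)+\int_{\vtb}^{\vt}\Big(1-\frac{\vtb}{z}\Big)\vr\,\de_\vt e(\vr,z)\,{\rm d}z,
\qquad \de^2_\vr E(\vr,\vtb)=\frac{\de_\vr p(\vr,\vtb)}{\vr}>0 .
\]
Both summands are nonnegative, and the assertion in $\cO$ follows. The first summand is
strictly convex, has its minimum $0$ at $\vrb$, and grows like $c_0\vr^{5/3}$. It is
therefore at least $c^{-1}(1+\vr^{5/3})$ for $\vr\notin[\vrb/2,2\vrb]$. Since
$\vr\,\de_\vt e(\vr,z)\ge4az^3$, the second is at least $c^{-1}(1+\vt^4)$ for
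$\vt\notin[\vtb/2,2\vtb]$. Thus $1+\vr^{5/3}+\vt^4\le cE$ outside $\cO$. The bounds for $p$
and $\vr s=(\vr e-H)/\vtb$ now follow from \eqref{pebound}.
\end{proof}

We use the Sobolev inequality and the trace-free Korn inequality,
\begin{equation}\label{korn}
\|h\|_{L^6(\Omega_t)}\le c\|h\|_{W^{1,2}(\Omega_t)},\qquad
\|\vv\|_{W^{1,2}(\Omega_t)}\le c\big(\|\tD\vv\|_{L^2(\Omega_t)}+\|\vv\|_{L^2(\Omega_t)}\big).
\end{equation}
Both hold in every bounded Lipschitz domain of $\R^3$; for the second see \cite{Da}. The
constants can be taken independent of $t$. Indeed, for $t$ near $\tau$, the flow map
$\Phi:\Omega_\tau\to\Omega_t$ is $C^1$-close to the identity. Apply the inequalities in
$\Omega_\tau$ to $h\circ\Phi$ and $\vv\circ\Phi$, and absorb the error
$|\tD(\vv\circ\Phi)-(\tD\vv)\circ\Phi|\le o(1)|\nabla\vv|\circ\Phi$. This bounds the
constants near $\tau$, and $[0,T]$ is compact.

Let $[h]_\ess$ equal $h$ where $(\vre,\vte)\in\cO$ and $0$ elsewhere, and let
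$[h]_\res=h-[h]_\ess$. We write $p_\ep$, $s_\ep$, $\kappa_\ep$, $\tS_\ep$ for the
constitutive functions evaluated on the solution, and put
\[
\rone_\ep=\frac{\vre-\vrb}{\ep},\qquad\tone_\ep=\frac{\vte-\vtb}{\ep},\qquad
\ell_\ep=\frac1\ep\log\frac{\vte}{\vtb}.
\]

\begin{Lemma}\label{l:est}
For all small $\ep$,
\begin{gather}
\|\sqrt{\vre}\,\vue\|_{L^\infty L^2}+\|[\rone_\ep]_\ess\|_{L^\infty L^2}
+\|\rone_\ep\|_{L^\infty L^{5/3}}+\|\tone_\ep\|_{L^\infty L^2}\le c,\label{e1}\\
\big\|[1+\vre^{5/3}+\vte^4+|p_\ep|+\vre|s_\ep|]_\res\big\|_{L^\infty L^1}
+\sigma_\ep(\{t<T\})\le c\,\ep^2,\label{e2}\\
\|\vue\|_{L^2H^1}+\|\tone_\ep\|_{L^2H^1}+\|\ell_\ep\|_{L^2H^1}
+\|\sqrt{\kappa_\ep}\,\nabla\ell_\ep\|_{L^2(Q_T)}\le c.\label{e3}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\cE(t)=\int_{\Omega_t}\big(\frac12\vre|\vue|^2+\ep^{-2}E(\vre,\vte)\big)$. Its initial
value is bounded, by Lemma \ref{l:thermo}. Use test functions depending only on $t$ in
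\eqref{mass} and \eqref{entropy}. For a.a. $\tau$ we get
\begin{equation}\label{totals}
\int_{\Omega_\tau}\rone_\ep=0,\qquad
\Big[\int_{\Omega_t}\vre s_\ep\Big]_{t=0}^{t=\tau}=\sigma_\ep(\{t\le\tau\}).
\end{equation}
We combine this with \eqref{energy} and $|\Omega_t|=|\Omega_0|$. The two terms containing
$\vrb/\ep$ cancel, because
$\frac{\rm d}{{\rm d}t}\int_{\Omega_t}F=\int_{\Omega_t}\vV\cdot\nabla F$ by the transport
theorem. What remains is
\begin{multline*}
\Big[\cE(t)-\int_{\Omega_t}\big(\rone_\ep F+\vre\vue\cdot\vV\big)\Big]_{t=0}^{t=\tau}
+\frac{\vtb}{\ep^2}\sigma_\ep(\{t\le\tau\})\\
\le\int_0^\tau\!\!\int_{\Omega_t}\Big((\tS_\ep-\vre\vue\otimes\vue):\nabla\vV
-\vre\vue\cdot\de_t\vV-\rone_\ep\nabla F\cdot\vV\Big).
\end{multline*}
Conservation of mass and Lemma \ref{l:thermo} give
\[
\int_{\Omega_t}\vre|\vue|\le c\sqrt\cE,\qquad
\int_{\Omega_t}|\rone_\ep|\le c(\sqrt\cE+\ep\cE),\qquad
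\int_{\Omega_t}\vte^2\le c(1+\cE).
\]
Since $\Div\vV=0$ and $\tS_\ep:\nabla\vue\ge\frac12\mu(\vte)|\tD\vue|^2$, we also have
\[
|\tS_\ep:\nabla\vV|\le c\,\mu(\vte)|\tD\vue|
\le\frac{\vtb}{2\vte}\tS_\ep:\nabla\vue+c(1+\vte^2).
\]
By \eqref{sigma}, the first term on the right is absorbed by the entropy production. For
small $\ep$ we arrive at
$\cE(\tau)+\ep^{-2}\sigma_\ep(\{t\le\tau\})\le c+c\int_0^\tau\cE$. Gronwall's lemma and
Lemma \ref{l:thermo} give \eqref{e1} and \eqref{e2}.

By \eqref{sigma} and \eqref{H1}, the functions $\tD\vue$ and
$\sqrt{\kappa_\ep}\nabla\ell_\ep$ are now bounded in $L^2(Q_T)$. Hence so are
$\nabla\ell_\ep$ and $\nabla\tone_\ep=\vte\nabla\ell_\ep$. The essential parts of $\vue$ and
$\ell_\ep$ are bounded in $L^\infty L^2$ by \eqref{e1}. Their residual parts can be absorbed,
since \eqref{e2} and H\"older's inequality give
$\|[h]_\res\|_{L^2(\Omega_t)}\le c\,\ep^{2/3}\|h\|_{W^{1,2}(\Omega_t)}$. Together with
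\eqref{korn}, this proves \eqref{e3}.
\end{proof}

The density estimate of Theorem \ref{t:main} is contained in \eqref{e1}. We fix a
subsequence along which
\[
\vue\weak\vU,\quad\tone_\ep\weak\Theta\quad\text{in }L^2H^1,\qquad
\rone_\ep\weak\rone\quad\text{in }L^{5/3}(Q_T).
\]
All three limits belong to $L^\infty L^2$, because the essential parts are bounded there and
the residual parts tend to zero in $L^1(Q_T)$. Define
\[
\vm_\ep=\vre\vue,\qquad S_\ep=\vre\frac{s_\ep-s(\vrb,\vtb)}{\ep},\qquad
\pi_\ep=\frac{p_\ep-p(\vrb,\vtb)}{\ep}-\vrb F .
\]

\begin{Lemma}\label{l:conv}
\begin{itemize}
\item[(a)] The sequences $\rone_\ep,\vm_\ep,S_\ep,\pi_\ep$ are bounded in $L^\infty L^1$.
Moreover
\begin{equation}\label{mu}
\|\vm_\ep-\vrb\vue\|_{L^2L^1}+\|(\vre-\vrb)|\vue|^2\|_{L^1(Q_T)}\le c\,\ep,
\end{equation}
and, with errors tending to zero in $L^\infty L^1$,
\begin{equation}\label{lin}
S_\ep=\vrb\big(s_\vr\rone_\ep+s_\vt\tone_\ep\big)+o(1),\qquad
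\pi_\ep=p_\vr\rone_\ep+p_\vt\tone_\ep-\vrb F+o(1).
\end{equation}
\item[(b)] $\|[S_\ep]_\ess\|_{L^\infty L^2}\le c$,
$\|[S_\ep]_\res\|_{L^\infty L^1}\le c\,\ep$, and $[S_\ep]_\res\vue\to0$ in $L^1(Q_T)$.
\item[(c)] Weakly in $L^1(Q_T)$,
$\tS_\ep\weak\mu(\vtb)\tD\vU+\eta(\vtb)\Div\vU\,\mathbb I$ and
$\kappa_\ep\nabla\ell_\ep\weak(\kappa(\vtb)/\vtb)\nabla\Theta$.
\end{itemize}
\end{Lemma}

\begin{proof}
The bounds in (a) and (b) follow from Lemma \ref{l:est}, H\"older's inequality and the
Lipschitz continuity of $p$ and $s$ in $\cO$. Consider \eqref{lin}. The residual parts of the
errors are $O(\ep)$ by \eqref{e2}. For any $\gamma>0$, the Taylor remainder of a function in
$C^1(\cO)$ at distance $d$ from $(\vrb,\vtb)$ is at most $\gamma d+c_\gamma d^2$. So the
essential parts have norm at most $c\gamma+c\,c_\gamma\ep$, and \eqref{lin} follows.

By \eqref{sbound}, the norm of $[S_\ep]_\res\vue$ in $L^1(Q_T)$ is at most
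\[
\frac c\ep\big\|[1+\vre^{4/3}+\vte^3]_\res\big\|_{L^\infty L^{5/4}}\|\vue\|_{L^1L^5}
+c\,\|[\vre]_\res\|_{L^\infty L^{3/2}}\|\ell_\ep\|_{L^2L^6}\|\vue\|_{L^2L^6}
\le c\,(\ep^{3/5}+\ep^{4/3}).
\]
For (c), note that $\vte\to\vtb$ in $L^2(Q_T)$. Hence $\mu(\vte)$, $\eta(\vte)$ and
$[\kappa_\ep/\vte]_\ess$ converge in $L^2(Q_T)$ to their values at $\vtb$. This settles
$\tS_\ep$ and $[\kappa_\ep\nabla\ell_\ep]_\ess=[\kappa_\ep/\vte]_\ess\nabla\tone_\ep$.
Finally,
$\|[\kappa_\ep\nabla\ell_\ep]_\res\|_{L^1}\le\|[\kappa_\ep]_\res\|_{L^1}^{1/2}
\|\sqrt{\kappa_\ep}\nabla\ell_\ep\|_{L^2}\le c\,\ep$.
\end{proof}

In particular, weakly in $L^1(Q_T)$,
\begin{equation}\label{limits}
\vm_\ep\weak\vrb\vU,\qquad S_\ep\weak S:=\vrb\big(s_\vr\rone+s_\vt\Theta\big),\qquad
\pi_\ep\weak\pi:=p_\vr\rone+p_\vt\Theta-\vrb F .
\end{equation}

\subsection{Limit in the continuity equation}\label{s:cont}

By \eqref{mass} and \eqref{momentum}, we have in $\mathcal D'(Q_T)$
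\begin{equation}\label{acoustic}
\ep\,\de_t\rone_\ep+\Div\vm_\ep=0,\qquad \ep\,\de_t\vm_\ep+\nabla\pi_\ep=\ep\,\vf_\ep,
\end{equation}
where $\vf_\ep=\Div(\tS_\ep-\vre\vue\otimes\vue)+\rone_\ep\nabla F$. Both
$\tS_\ep-\vre\vue\otimes\vue$ and $\rone_\ep\nabla F$ are bounded in $L^1(Q_T)$. Letting
$\ep\to0$, we obtain
\begin{equation}\label{constraints}
\Div\vU=0,\qquad\nabla\pi=0 .
\end{equation}
The trace operator is weakly continuous on $L^2H^1$, so $(\vU-\vV)\cdot\vn=0$ on $\Gamma_t$.
This proves part (i) of Definition \ref{d:OB}.

Only two products remain to be identified. The next proposition is proved in Section
\ref{s:convec}, using only what has been established so far.

\begin{Proposition}\label{p:key}
\begin{itemize}
\item[(a)] $S_\ep\vue\weak S\vU$ weakly in $L^1(Q_T)$.
\item[(b)] If $\vph\in C^1(\overline{Q_T};\R^3)$, $\Div\vph=0$ and
$\vph\cdot\vn|_{\Gamma_t}=0$, then
\[
D_\ep(\vph):=\int_{Q_T}(\vue\otimes\vue-\vU\otimes\vU):\nabla\vph\to0 .
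\]
\end{itemize}
\end{Proposition}

\subsection{Limit in the balance of entropy}

Subtract $s(\vrb,\vtb)$ times \eqref{mass} from \eqref{entropy} and divide by $\ep$:
\begin{equation}\label{Seq}
\int_{Q_T}\Big(S_\ep\de_t\varphi+(S_\ep\vue-\kappa_\ep\nabla\ell_\ep)\cdot\nabla\varphi\Big)
+\frac1\ep\langle\sigma_\ep;\varphi\rangle=-\int_{\Omega_0}S_{0,\ep}\,\varphi(0).
\end{equation}
Here $S_{0,\ep}$ is formed from the initial data, and by \eqref{data2} it converges
weakly$^*$ to $S_0=\vrb(s_\vr\rone_0+s_\vt\tone_0)$. By \eqref{e2}, Lemma \ref{l:conv} and
Proposition \ref{p:key}(a),
\begin{equation}\label{Slim}
\int_{Q_T}\Big(S(\de_t\varphi+\vU\cdot\nabla\varphi)
-\frac{\kappa(\vtb)}{\vtb}\nabla\Theta\cdot\nabla\varphi\Big)=-\int_{\Omega_0}S_0\,\varphi(0).
\end{equation}
Taking $\varphi=\varphi(t)$ and using \eqref{data1}, we see that $S$ has mean zero over
$\Omega_t$. So has $\rone$, by \eqref{totals}, and hence so has $\Theta$. Since
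$\nabla\pi=0$, the function $\pi$ equals its mean, that is,
\begin{equation}\label{bouss}
\rone=-\vrb\,\ab\,\Theta+\frac{\vrb}{p_\vr}(F-C),\qquad
C(t):=\frac1{|\Omega_t|}\int_{\Omega_t}F .
\end{equation}
Note that $C(0)=0$ and $C'=G$. From \eqref{bouss} and \eqref{maxwell} we get
\[
\vtb S=\vrb\,\cp\,\Theta-\ab\,\vrb\,\vtb\,(F-C).
\]

The field $\vU-\vV$ is solenoidal and tangential. The transport theorem therefore gives
$\int_{Q_T}(\de_th+\vU\cdot\nabla h)=-\int_{\Omega_0}h(0)$ for every Lipschitz function $h$
with $h(T)=0$. With $h=(F-C)\varphi$, this turns \eqref{Slim} into
\begin{equation}\label{Tweak}
\int_{Q_T}\Big(\Theta(\de_t\varphi+\vU\cdot\nabla\varphi)-k\nabla\Theta\cdot\nabla\varphi
+\frac{\ab\,\vtb}{\cp}(\vU\cdot\nabla F-G)\varphi\Big)=-\int_{\Omega_0}\Theta_0\,\varphi(0),
\end{equation}
where $k=\kappa(\vtb)/(\vrb\,\cp)$. This is the weak form of \eqref{OB3} with its boundary
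and initial conditions.

The regularity required in Definition \ref{d:OB}(iii) comes from linear theory. Let
$\tA\in C^1([0,T]\times\overline{\Omega_0};\R^{3\times3})$ be symmetric and positive
definite, and consider
\begin{equation}\label{parab}
\de_tw-\Div(\tA\nabla w)=g\ \text{ in }(0,T)\times\Omega_0,\qquad
\tA\nabla w\cdot\vn|_{\Gamma_0}=0,\qquad w(0)=w_0 .
\end{equation}
We use two classical facts.
\begin{itemize}
\item[(P1)] If $1<q<\infty$, $g\in L^q((0,T)\times\Omega_0)$ and $w_0=0$, there is a solution
in $W_q:=W^{1,q}(0,T;L^q(\Omega_0))\cap L^q(0,T;W^{2,q}(\Omega_0))$; see
\cite[Theorem 2.1]{DHP}.
\item[(P2)] If $g=0$ and $w_0\in L^2(\Omega_0)$, there is a weak solution in
$C([0,T];L^2(\Omega_0))\cap L^2(0,T;W^{1,2}(\Omega_0))$; see \cite[Chapter 3]{LiMa}.
\end{itemize}
Weak solutions of \eqref{parab} are unique in $L^{5/4}(0,T;W^{1,5/4}(\Omega_0))$. Indeed,
given a smooth $h$, (P1) with reversed time provides $\varphi\in W_5$ with
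$\de_t\varphi+\Div(\tA\nabla\varphi)=h$, $\tA\nabla\varphi\cdot\vn=0$ and $\varphi(T)=0$. By
density, $\varphi$ is an admissible test function for the difference $w$ of two solutions,
and it gives $\int_0^T\!\int_{\Omega_0}wh=0$.

Put $\theta(t,y)=\Theta(t,\vX(t,y))$. In \eqref{Tweak}, integrate the term
$\Theta(\vU-\vV)\cdot\nabla\varphi$ by parts and change variables. We find that $\theta$ is a
weak solution of \eqref{parab} with $w_0=\Theta_0$ and
\[
\tA=k(\nabla\vX)^{-1}(\nabla\vX)^{-t},\qquad
g=\Big(\frac{\ab\,\vtb}{\cp}(\vU\cdot\nabla F-G)-(\vU-\vV)\cdot\nabla\Theta\Big)\circ\vX .
\]
Here $g\in L^{5/4}$, because $\vU\in L^\infty L^2\cap L^2L^6\subset L^{10/3}(Q_T)$. By
uniqueness, $\theta$ is the sum of the solutions given by (P1) and (P2). Thus
$\theta\in C([0,T];L^{5/4}(\Omega_0))$ and $\theta(0)=\Theta_0$. Further, $t\theta$ solves
\eqref{parab} with right-hand side $\theta+tg$ and zero initial value, so
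$t\theta\in W_{5/4}$. Changing variables back, and noting that
$\|\Theta(t)\|_{L^q(\Omega_t)}=\|\theta(t)\|_{L^q(\Omega_0)}$, we obtain part (iii) of
Definition \ref{d:OB} with $q=5/4$.

\subsection{Limit in the momentum equation}

In \eqref{momentum}, take $\vph$ as in Definition \ref{d:OB}(ii). Such a field is orthogonal
to gradients. So the pressure term vanishes, and the force term equals
$\int_{Q_T}\rone_\ep\nabla F\cdot\vph$. By \eqref{bouss}, $\rone\nabla F$ differs from
$r\nabla F$ by a multiple of $\nabla(F-C)^2$. The force term therefore tends to
$\int_{Q_T}r\nabla F\cdot\vph$. The convective term converges by \eqref{mu} and Proposition
\ref{p:key}(b). The other two terms on the left converge by \eqref{limits} and Lemma
\ref{l:conv}(c). Finally,
$\int_{\Omega_0}\vr_{0,\ep}\vu_{0,\ep}\cdot\vph(0)\to
\int_{\Omega_0}\vrb\,\mathbf H_0[\vu_0]\cdot\vph(0)$. This gives part (ii), so Theorem
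\ref{t:main} is reduced to Proposition \ref{p:key}.

\section{Limit in the convective terms}\label{s:convec}

\subsection{Mollification in interior cylinders}

Let $I\subset(0,T)$ be an open interval and $K\subset\R^3$ a compact set. We call $I\times K$
an \emph{interior cylinder} if, for some $\delta_0\in(0,1)$, the $\delta_0$-neighbourhood of
$K$ lies in $\Omega_t$ for all $t\in I$. For $\delta<\delta_0$, let $h^\delta$ be the
convolution in $x$ of $h$ with a standard even mollifier $\omega_\delta$ supported in
$\{|x|\le\delta\}$. For $t\in I$ and every multi-index $\beta$,
\begin{equation}\label{moll}
\sup_K|\de_x^\beta h^\delta(t)|\le c(\beta,\delta)\|h(t)\|_{L^1(\Omega_t)},\qquad
\|h^\delta(t)-h(t)\|_{L^2(K)}\le\delta\|\nabla h(t)\|_{L^2(\Omega_t)}.
\end{equation}
We always let $\ep\to0$ first and $\delta\to0$ afterwards. A plain $c$ is independent of
$\delta$.

Let $h_\ep$ be one of $\rone_\ep$, $\vm_\ep$, $S_\ep$, $\pi_\ep$, and let $h$ be its weak
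limit in $L^1(Q_T)$. By Lemma \ref{l:conv}(a), $\de_x^\beta h_\ep^\delta$ is bounded on
$I\times K$ uniformly in $\ep$. It converges to $\de_x^\beta h^\delta$ weakly in $L^2(I)$ for
each $x\in K$, and hence weakly in $L^2(I\times K)$. Also, $\de_x^\beta\vf_\ep^\delta$ is
bounded in $L^1(I;C(K))$.

\subsection{Compactness of the vorticity and the entropy}

\begin{Lemma}\label{l:compact}
For fixed $\delta$, the functions $\Curl\vm_\ep^\delta$, $S_\ep^\delta$ and
$\nabla S_\ep^\delta$ converge strongly in $L^2(I\times K)$.
\end{Lemma}

\begin{proof}
Fix $x\in K$. As functions of $t$, all three sequences are bounded in $BV(I)$. For the first,
this holds because $\de_t\Curl\vm_\ep^\delta=\Curl\vf_\ep^\delta$ by \eqref{acoustic}. For
the other two, test \eqref{Seq} with $b(t)(\de^\beta\omega_\delta)(x-\cdot)$, where
$b\in C^1_c(I)$. The flux $S_\ep\vue-\kappa_\ep\nabla\ell_\ep$ is bounded in $L^1(Q_T)$, and
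$\sigma_\ep(\{t<T\})\le c\,\ep^2$. Hence
\[
\Big|\int_Ib'(t)\,\de_x^\beta S_\ep^\delta(t,x)\,{\rm d}t\Big|\le c(\beta,\delta)\sup|b| .
\]
Since $BV(I)$ embeds compactly in $L^2(I)$, the weak convergence in $L^2(I)$ is strong for
each $x$. Dominated convergence in $x$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}(a)]
By Lemma \ref{l:conv}(b), $S_\ep\vue$ is the sum of a sequence bounded in $L^{3/2}(Q_T)$ and
a sequence tending to zero in $L^1(Q_T)$. It therefore suffices to identify the limit against
a smooth $\varphi$ supported in an interior cylinder $I\times K$. Put $\vw_\ep=\varphi\vue$,
extended by zero, and write
\[
\int_{Q_T}S_\ep\vw_\ep=\int_{I\times K}S_\ep^\delta\,\vw_\ep
+\int_{Q_T}[S_\ep]_\ess(\vw_\ep-\vw_\ep^\delta)
+\int_{Q_T}[S_\ep]_\res(\vw_\ep-\vw_\ep^\delta).
\]
The first term tends to $\int_{I\times K}S^\delta\varphi\vU$ by Lemma \ref{l:compact}. The
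second has modulus at most $c\,\delta$, because $\nabla\vw_\ep$ is bounded in $L^2$. The
third tends to zero by Lemma \ref{l:conv}(b), because $\vw_\ep^\delta$ is bounded in
$L^2L^\infty$ for fixed $\delta$. Now let $\delta\to0$.
\end{proof}

\subsection{Acoustic equation}

\begin{Lemma}\label{l:local}
Let $I\times K$ be an interior cylinder, and let $\vps\in C_c^\infty(\R^3;\R^3)$ be
solenoidal and supported in $K$. Then
\[
\int_{I\times K}(\vue\otimes\vue-\vU\otimes\vU):\nabla\vps\to0 .
\]
\end{Lemma}

\begin{proof}
Fix $\delta$ and write $R_\ep=(\rone_\ep)^\delta$ and $\vM_\ep=\vm_\ep^\delta$. Their weak
limits are $R=(\rone)^\delta$ and $\vM=\vrb\,\vU^\delta$. By \eqref{acoustic}, $R_\ep$ and
$\vM_\ep$ are absolutely continuous in $t$, and
\begin{equation}\label{acmoll}
\ep\,\de_tR_\ep+\Div\vM_\ep=0,\qquad
\ep\,\de_t\vM_\ep+\nabla\pi_\ep^\delta=\ep\,\vf_\ep^\delta\qquad\text{in }I\times K .
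\end{equation}
Eliminating $\tone_\ep$ from \eqref{lin} gives
\[
\pi_\ep-\zeta\rone_\ep=\frac{p_\vt}{\vrb\,s_\vt}S_\ep-\vrb F+o(1)\quad\text{in }L^\infty L^1,
\qquad\zeta:=p_\vr-\frac{p_\vt s_\vr}{s_\vt}.
\]
By Lemma \ref{l:compact}, $\nabla(\pi_\ep^\delta-\zeta R_\ep)$ thus converges strongly. Since
$\nabla\pi=0$, we get
\begin{equation}\label{strong}
\nabla(\pi_\ep^\delta-\zeta R_\ep)\to-\zeta\nabla R\quad\text{in }L^2(I\times K).
\end{equation}

Every smooth field satisfies
$\Div(\vv\otimes\vv)=\frac12\nabla|\vv|^2+\Curl\vv\times\vv+\vv\Div\vv$, and
\eqref{acmoll} gives
$\vM_\ep\Div\vM_\ep=-\ep\,\de_t(R_\ep\vM_\ep)-R_\ep\nabla\pi_\ep^\delta
+\ep R_\ep\vf_\ep^\delta$. Consequently
\begin{equation}\label{identity}
\begin{split}
\Div(\vM_\ep\otimes\vM_\ep)={}&\tfrac12\nabla\big(|\vM_\ep|^2-\zeta R_\ep^2\big)
+\ep\big(R_\ep\vf_\ep^\delta-\de_t(R_\ep\vM_\ep)\big)\\
&+\Curl\vM_\ep\times\vM_\ep-R_\ep\nabla(\pi_\ep^\delta-\zeta R_\ep).
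\end{split}
\end{equation}
Multiply by $\vps$ and integrate over $I\times K$. The gradient contributes nothing. The
second term contributes $O(\ep)$, since $R_\ep$ and $\vM_\ep$ are uniformly bounded, up to
the endpoints of $I$, and $\vf_\ep^\delta$ is bounded in $L^1$. By Lemma \ref{l:compact} and
\eqref{strong}, each product in the second line has one strongly and one weakly convergent
factor. As $R\nabla R$ is a gradient and $\Div\vM=0$, we obtain
\[
\int_{I\times K}\Div(\vM_\ep\otimes\vM_\ep)\cdot\vps\to
\int_{I\times K}(\Curl\vM\times\vM+\zeta R\nabla R)\cdot\vps
=\int_{I\times K}\Div(\vM\otimes\vM)\cdot\vps .
\]
In other words, $\int_{I\times K}(\vM_\ep\otimes\vM_\ep-\vM\otimes\vM):\nabla\vps\to0$.

It remains to remove the mollification. By \eqref{mu}, \eqref{moll} and \eqref{e3},
\[
\|\vM_\ep-\vrb\vue\|_{L^2(I\times K)}\le c(\delta)\ep+c\,\delta,\qquad
\|\vM-\vrb\vU\|_{L^2(I\times K)}\le c\,\delta .
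\]
So the modulus of the integral in the statement has upper limit at most
$c\,\delta\sup|\nabla\vps|$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Conclusion of the proof}

We use the following classical fact \cite[Section III.2]{Ga}. If $\Omega$ is a bounded $C^2$
domain, then every $\vv\in L^3(\Omega;\R^3)$ with $\Div\vv=0$ and
$\vv\cdot\vn|_{\de\Omega}=0$ is the limit in $L^3$ of solenoidal fields in
$C_c^\infty(\Omega;\R^3)$.

\begin{proof}[Proof of Proposition \ref{p:key}(b)]
We first show that every measurable field $\vw$ with $\vw,\nabla\vw\in L^\infty(Q_T)$
satisfies
\begin{equation}\label{defect}
\limsup_{\ep\to0}|D_\ep(\vw)|\le c\,\|\vw\|_{L^\infty L^3},
\end{equation}
with $c$ independent of $\vw$. Let $\vv$ be $\vue$ or $\vU$. Since $(\vv-\vV)\cdot\vn=0$ on
$\Gamma_t$, integration by parts in $x$ produces no boundary term:
\[
\int_{Q_T}\big(\vv\otimes(\vv-\vV)\big):\nabla\vw=-\int_{Q_T}\vN(\vv)\cdot\vw,\qquad
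\vN(\vv):=\vv\Div\vv+\big((\vv-\vV)\cdot\nabla\big)\vv .
\]
By \eqref{e3},
$\|\vN(\vv)\|_{L^1L^{3/2}}\le c(1+\|\vv\|_{L^2L^6})\|\nabla\vv\|_{L^2(Q_T)}\le c$. Moreover
\[
D_\ep(\vw)=\int_{Q_T}\big((\vue-\vU)\otimes\vV\big):\nabla\vw
-\int_{Q_T}\big(\vN(\vue)-\vN(\vU)\big)\cdot\vw .
\]
The first integral tends to zero, and \eqref{defect} follows from H\"older's inequality.

Now let $\vph$ be as in the proposition and let $\gamma>0$. Extend $\vph(t)$ by zero outside
$\Omega_t$. By dominated convergence, $t\mapsto\vph(t)$ is continuous from $[0,T]$ to
$L^3(\R^3)$. For each $\tau\in[0,T]$, choose a solenoidal
$\vps_\tau\in C_c^\infty(\Omega_\tau;\R^3)$ with $\|\vph(\tau)-\vps_\tau\|_{L^3}<\gamma$. For
all $t$ close to $\tau$ we still have $\|\vph(t)-\vps_\tau\|_{L^3}<\gamma$, and $\Omega_t$
contains a fixed neighbourhood of $\operatorname{supp}\vps_\tau$.

By compactness, finitely many points divide $(0,T)$ into intervals $I_j$, on each of which a
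single field $\vps_{\tau_j}$ has these two properties. Set $\vps(t)=\vps_{\tau_j}$ for
$t\in I_j$. Lemma \ref{l:local}, applied on each $I_j$, gives $D_\ep(\vps)\to0$. Hence, by
\eqref{defect},
\[
\limsup_{\ep\to0}|D_\ep(\vph)|=\limsup_{\ep\to0}|D_\ep(\vph-\vps)|\le c\,\gamma .
\]
Since $\gamma$ is arbitrary, this proves Proposition \ref{p:key}, and with it Theorem
\ref{t:main}.
\end{proof}

\end{document}
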